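# Output-Feedback Control of the Semilinear Heat Equation: Exact Lipschitz Threshold, Least Controller Order, and the Advantage of Nonlinear Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-dimensional boundary controllers for semilinear partial differential equations (PDEs) usually come with sufficient stability conditions. These leave open how strong a nonlinearity can be tolerated, and at what controller order. We study both questions for the 1D heat equation with an unknown nonlinearity, where the sensor and the actuator are at opposite ends. If the nonlinearity may have memory, the threshold for its Lipschitz constant is the best constant $\sigma_*$ in an explicit inequality. The Riccati design of Selivanov and Fridman works below $\sigma_*$, and no causal controller works above it. For every reaction coefficient $q\ge0.1$, we then improve on that design in two ways. First, the least order of a linear controller that tolerates $\sigma_*-\varepsilon$ is asymptotic to $\log^2(1/\varepsilon)/(2\pi^2)$, while the Riccati design needs at least $c\varepsilon^{-3/2}$ modes. Second, for memoryless nonlinearities, a finite-dimensional nonlinear controller tolerates Lipschitz constants strictly larger than $\sigma_*$.

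## 1 Introduction

Modal decomposition leads to finite-dimensional output-feedback controllers for parabolic PDEs [2,3], including those with Lipschitz nonlinearities [4,5]. In the nonlinear case, the resulting conditions are known to be feasible for many modes and a small Lipschitz constant. Boundary feedback cannot make the gain from a distributed disturbance arbitrarily small [6]. Large constants are treated in [7], where the nonlinearity is known and the sensors are chosen according to the constant.

The closest work is that of Selivanov and Fridman [1], who consider an unknown nonlinearity with one boundary sensor and one boundary actuator. Their main theorem gives a controller of order $N$ if two Riccati equations and a spectral radius condition are feasible. They also prove that the admissible Lipschitz constant does not decrease with $N$. Its limit, and whether other controllers do better, are not determined there.

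The present paper gives three results.

- Theorem 4 solves the Riccati equations in closed form and identifies the limit $\sigma_*$. For nonlinearities with memory, $\sigma_*$ is the threshold among all causal controllers.
- Theorem 8 finds the least order of a linear controller near $\sigma_*$, with the sharp leading constant. It is polylogarithmic in the distance to $\sigma_*$, while the order in [1] is at least polynomial.
- Theorem 10 decides when $\sigma_*$ is also the threshold for the memoryless class of [1]. For $q\ge0.1$ it is not: a nonlinear controller beats the design of [1] at every order.

Several ideas are borrowed. Symmetry was used to obtain closed-form $H_\infty$ controllers in [8]. For finite-dimensional plants, nonlinear control is known not to help against dynamic uncertainty [9,10], while it can help against time-varying parameters [11]. Building a destabilizing operator block by block is standard [12]. We also use the disc formulation of $H_\infty$ design [13], the representation of an optimal solution through a maximizing vector [14], and Newman's products [15].

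*Notation:* $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2=L^2(0,\pi)$, and $\varphi^\top\psi=\int\varphi\psi$ for complex functions. The norm of $L^2(I;L^2)$ is $\|\cdot\|_I$, or $\|\cdot\|_2$ on the whole time axis. A hat denotes the two-sided Laplace transform. Positive constants $c,C$ may change from line to line, and $\asymp$ means equality up to such factors. A function of $s$, or of $\omega=s/i$, is *negligible* if it is $O(e^{-c\sqrt{|s|}})$ as $|s|\to\infty$.

### 1.1 The reflection inequality

Fix $q>0$. Let $A\varphi=\varphi''+q\varphi$ with Neumann conditions, $(J\varphi)(x)=\varphi(\pi-x)$, and
$$\mathcal D=\{\varphi\in D(A):\varphi(\pi)=0\},\qquad \mathcal W=H^1(0,\infty;L^2)\cap L^2(0,\infty;\mathcal D).$$
For $p\in\mathcal W$, $v=p(0)$, and $\theta=\pm1$, put
$$E^\theta_\sigma(p)=\int_0^\infty\big(\|\dot p+Ap\|^2-\sigma^2\|p\|^2\big)dt-\theta\sigma\langle v,Jv\rangle.\tag{1}$$
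**We define $\sigma_*$ as the largest $\sigma\ge0$ such that $E^{\pm}_\sigma\ge0$ on $\mathcal W$.** Integration by parts gives
$$E^\theta_\sigma(p)=\int_0^\infty\big(\|\dot p\|^2+\|Ap\|^2-\sigma^2\|p\|^2\big)dt+\|v'\|^2-q\|v\|^2-\theta\sigma\langle v,Jv\rangle.\tag{2}$$
We also need the static constant
$$\sigma_0=\min\{\|A\varphi\|:\varphi\in\mathcal D,\ \|\varphi\|=1\}.\tag{3}$$
It is positive because $\varphi(\pi)=\varphi'(\pi)=0$ on $\mathcal D$.

**Lemma 1 (Extremals).** *We have $0<\sigma_*\le\sigma_0$. If $\sigma_*<\sigma_0$, the null spaces of $E^\pm_{\sigma_*}$ are finite-dimensional and not both zero.*

**Proof.** Taking $p=e^{-\epsilon t}\varphi$ with $\epsilon\to0$ gives $\sigma_*\le\sigma_0$. For $\sigma<\sigma_0$, (2) implies
$$E^\theta_\sigma(p)+(q+\sigma+1)\|v\|^2\ge c\big(\|p\|_{\mathcal W}^2+\|v\|_{H^1}^2\big).$$
Since $H^1$ embeds compactly in $L^2$, the minimum of $E_\sigma^\theta$ over $\|v\|=1$ is attained and the null spaces are finite-dimensional. If both minima are positive, both forms are coercive, so $\sigma<\sigma_*$. This proves the last claim.

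Both minima are positive for $\sigma=0$. Indeed, a solution $p\in\mathcal W$ of $\dot p=-Ap$ is a finite sum of modes with distinct rates, and $p(\pi,t)\equiv0$ forces $p=0$. ∎

**Proposition 2 (Strict gap).** *If $q\ge0.1$, then $\sigma_*<\sigma_0$.*

See Appendix A for the proof.

## 2 The semilinear heat PDE and its closed-loop gain

Consider
$$z_t=z_{xx}+qz+w,\qquad z_x(0,t)=0,\quad z_x(\pi,t)=u(t),\qquad y(t)=z(0,t),\tag{4}$$
where $w=f(z)$ is unknown. For locally square-integrable $u$ and $w$, there is a unique weak solution in $C(L^2)\cap L^2_{\rm loc}(H^1)$.

Let $\varphi_n$, $n\ge0$, be the normalized functions $\cos nx$. Put $a_n=q-n^2$, $c_n=\varphi_n(0)$, and $b_n=(-1)^nc_n$. The Fourier coefficients satisfy
$$\dot z_n=a_nz_n+b_nu+w_n,\qquad y=\sum c_nz_n.\tag{5}$$

We use two classes of nonlinearities.

- $\mathcal F_\sigma$ is the memoryless class of [1]: $w(t)=f(t,z(t))$, where $f$ is continuous, $f(t,0)=0$, and $f(t,\cdot)$ is $\sigma$-Lipschitz on $L^2$.
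- $\mathcal G_\sigma\supset\mathcal F_\sigma$ allows memory, such as delays: $f(0)=0$ and $\|f(z)-f(\tilde z)\|_{(0,t)}\le\sigma\|z-\tilde z\|_{(0,t)}$ for all $t$.

A *controller* is any causal map $y\mapsto u$ such that, for all $z(0)$ and $w$, the loop with (4) has a unique solution with square-integrable $u$ on each finite interval. It may be nonlinear, time-varying, or infinite-dimensional. It *stabilizes* a class if, for each $f$ in it, $\sup_t\|z(t)\|+\|z\|_2\le C\|z(0)\|$.

We recall the design of [1]. Let $A_N,B_N,C_N,J_N$ be the truncations to the modes $n<N$, so that $C_N^\top=J_NB_N$. For $N^2>q+\sigma$, let $\gamma=\frac2\pi\sum_{n\ge N}(n^2-q-\sigma)^{-1}$. Suppose that
$$\begin{aligned}&XA_N+A_NX-X(B_NB_N^\top-\gamma\sigma I)X+\tfrac\sigma\gamma I=0,\\&ZA_N+A_NZ-Z(C_N^\top C_N-\gamma\sigma I)Z+\tfrac\sigma\gamma I=0,\qquad\rho(XZ)<\gamma^{-2},\end{aligned}\tag{6}$$
have stabilizing solutions $X,Z>0$, where $\rho$ is the spectral radius. The controller is
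$$\dot\zeta=(A_N+\gamma\sigma X)\zeta+B_Nu-Z(I-\gamma^2XZ)^{-1}C_N^\top(C_N\zeta-y),\qquad u=-B_N^\top X\zeta.\tag{7}$$
The dissipation inequalities of [1, Section 3] hold for an arbitrary forcing and give two facts.

- **(F1)** The $L^2$ gain of (4), (7) from $w$ to $z$ is at most $1/\sigma$.
- **(F2)** If (7) is connected to the unforced $N$-mode model, the $L^2$ gain from an additive measurement error to $u$ is at most $1/\gamma$.

Now let $\hat u=K(s)\hat y$. Put $\mu^2=s-q$, $D=\mu\sinh\pi\mu$, $k=\cosh\mu x$, and $H_K=1/(D-K)$. Solving (4) from $x=0$ gives $\hat z=G_K\hat w$ with
$$G_K=\mathcal V+H_K\,k(Jk)^\top=(s-A)^{-1}+\frac{KH_K}{D}\,k(Jk)^\top,\tag{8}$$
where $(\mathcal Vw)(x)=-\int_0^x\mu^{-1}\sinh(\mu(x-x'))w(x')dx'$. The functions $D$, $k$, $\mathcal V$ are entire. For large $s$ with $|\arg s|\le3\pi/4$,
$$1/D\text{ is negligible},\qquad \|k/D\|^2\le C|s|^{-3/2}.\tag{9}$$

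We identify a finite-dimensional linear time-invariant (LTI) controller with a minimal realization of a real proper rational $K$. The closed loop generates an analytic semigroup with compact resolvent, whose eigenvalues are the poles of $H_K$. We call $K$ *stabilizing* if none of them has $\operatorname{Re}s\ge0$. By (8), this is equivalent to a finite $L^2$ gain $\|G_K\|_\infty$.

**Lemma 3 (Small gain).** *A stabilizing $K$ with $\sigma\|G_K\|_\infty<1$ stabilizes $\mathcal G_\sigma$. For $f\in\mathcal F_\sigma$, the decay is exponential.*

**Proof.** Let $\mathbf x$ be the full closed-loop state. The bound $\|w\|_{(0,t)}\le\sigma\|G_K\|_\infty\|w\|_{(0,t)}+C|\mathbf x(0)|$ gives $\sup|\mathbf x|^2+\int|\mathbf x|^2\le C|\mathbf x(0)|^2$. For $f\in\mathcal F_\sigma$, this holds from every initial time. Hence $\tau|\mathbf x(t+\tau)|^2\le C^2|\mathbf x(t)|^2$, which is a contraction for large $\tau$. ∎

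## 3 The exact threshold

**Theorem 4 (Exact threshold).** *Let $q>0$.*

*(i) If $0<\sigma<\sigma_*$, then (6) holds for all large $N$, with*
$$X=\frac\sigma\gamma(M_N-A_N)^{-1},\quad Z=J_NXJ_N,\quad M_N=\Big(A_N^2-\sigma^2I+\frac\sigma\gamma B_NB_N^\top\Big)^{1/2}.\tag{10}$$
*Moreover, a finite-dimensional LTI controller stabilizes $\mathcal G_\sigma$.*

*(ii) If $\sigma>\sigma_*$, then for every controller and every $z(0)\ne0$, some linear $f\in\mathcal G_\sigma$ produces an unbounded solution. In particular, (6) is infeasible for every $N$.*

**Proof.** (i) Fix $\sigma_1\in(\sigma,\sigma_0)$. There is $\kappa$ such that
$$\|A\varphi\|^2+\kappa\varphi(\pi)^2\ge\sigma_1^2\|\varphi\|^2\quad\text{on }D(A).$$
Otherwise, a weak $H^2$ limit would contradict (3). Since $\gamma\to0$, we have $M_N>0$ for large $N$.

We claim that $M_N-A_N\pm\sigma J_N>0$ for large $N$. If not, there are $\theta$ and unit vectors $v_N$, for infinitely many $N$, with $v_N^\top(M_N-A_N-\theta\sigma J_N)v_N\le0$. For $p_N=e^{-M_Nt}v_N$, this says that the right side of (2), plus $\frac\sigma\gamma\int p_N(\pi,t)^2dt$, is nonpositive.

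Thus $p_N$ is bounded in $H^1(L^2)\cap L^2(D(A))$, $v_N$ is bounded in $H^1$, and $p_N(\pi,\cdot)\to0$ in $L^2(0,\infty)$. A weak limit $p$ lies in $\mathcal W$ and satisfies $\|p(0)\|=1$ and $E_\sigma^\theta(p)\le0$. This contradicts $\sigma<\sigma_*$.

So $R=(M_N-A_N)/\sigma$ satisfies $R\pm J_N>0$. Expanding $(\sigma R+A_N)^2=M_N^2$ gives
$$A_NR+RA_N+\sigma R^2+\sigma I=\gamma^{-1}B_NB_N^\top.$$
This is the first equation of (6) for $X=(\gamma R)^{-1}$. Its closed-loop matrix is $-RM_NR^{-1}$, which is Hurwitz. Conjugation by $J_N$ gives the second equation, and
$$\gamma^2\rho(XZ)=\|R^{-1/2}J_NR^{-1/2}\|^2<1.$$
A design for any constant in $(\sigma,\sigma_*)$ stabilizes $\mathcal G_\sigma$ by (F1) and Lemma 3.

(ii) Fix $\sigma'\in(\sigma_*,\sigma)$. Choose $\theta$ and $p\in\mathcal W$, vanishing for $t\ge\tau$, with $E^\theta_{\sigma'}(p)<0$. Define
$$w^\circ(t)=-\theta J(\dot p+Ap)(-t)\ \text{ on }(-\tau,0),\qquad w^\circ(t)=\sigma'p(t)\ \text{ on }(0,\tau).$$
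Apply $w^\circ$ to (4), starting from $z(-\tau)=0$, with any $u$ that vanishes for $t<0$. For $t\le0$ we get $z(t)=\theta Jp(-t)$, so $y=0$. Since $p(\pi,t)=0$, testing (4) against $p$ eliminates $u$:
$$\theta\langle v,Jv\rangle+\sigma'\|p\|_2^2=-\int_0^\infty\langle z,\dot p+Ap\rangle dt.\tag{11}$$
Young's inequality then gives
$$\sigma'^2\|z\|_{(-\tau,\tau)}^2-\|w^\circ\|_2^2\ge-2E_{\sigma'}^\theta(p)>0.$$

Take any controller, and split time into consecutive intervals $I_0,I_1,\dots$ of length $2\tau$. Set $w=0$ on $I_0$. On $I_{j+1}$, consider the two forcings $\pm\sigma\|z\|_{I_j}w^\circ/\|w^\circ\|_2$, shifted to that interval.

They produce the same output until the midpoint, and hence the same control. Half the difference of the two solutions is therefore a response of the kind just estimated. So one of the signs gives
$$\|z\|_{I_{j+1}}\ge(\sigma/\sigma')\|z\|_{I_j}.$$
Choosing it at each step makes $z$ unbounded. Finally, $w=f(z)$ for the linear operator given by $f(\tilde z)=0$ on $I_0$ and
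$$f(\tilde z)=\frac{\langle\tilde z,z\rangle_{I_j}}{\|z\|^2_{I_j}}\,w\quad\text{on }I_{j+1}.$$
This operator belongs to $\mathcal G_\sigma$. The infeasibility of (6) follows from (F1) and Lemma 3, applied between $\sigma_*$ and $\sigma$. ∎

## 4 The least controller order

### 4.1 A disc condition for the gain

For $0<\varsigma\le2\sigma_*$ and large $\omega$, put $\nu^2=\omega^2-\varsigma^2$, $\xi^2=\nu^2+q^2$, and
$$P_\varsigma=\sum_n\frac{b_nc_n(-i\omega-a_n)}{a_n^2+\nu^2},\qquad r_\varsigma=\varsigma\sum_n\frac{c_n^2}{a_n^2+\nu^2}.\tag{12}$$
These sums are evaluated from the real and imaginary parts, at $s=i\nu$, of
$$\sum\frac{b_nc_n}{s-a_n}=\frac1D,\qquad\sum\frac{c_n^2}{s-a_n}=\frac{\coth\pi\mu}\mu.$$
We find that $P_\varsigma$ and $\partial_\varsigma P_\varsigma$ are negligible, $r_\varsigma/\varsigma\asymp\partial_\varsigma r_\varsigma\asymp|\omega|^{-3/2}$, and
$$\varsigma^2r_\varsigma^{-2}=2\xi^2(\xi-q)+\text{negligible}.\tag{13}$$
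The asymptotics of $P_\varsigma$ and $r_\varsigma$ extend to a narrow sector around the real $\omega$-axis.

**Lemma 5 (Disc condition).** *There is $\omega_0$ such that, for $|\omega|\ge\omega_0$, $0<\varsigma\le2\sigma_*$, and $K(i\omega)\ne D(i\omega)$,*
$$\varsigma\|G_K(i\omega)\|\le1\iff|1/K(i\omega)-P_\varsigma|\ge r_\varsigma.$$
*Equality holds on one side exactly when it holds on the other.*

**Proof.** The case $K=0$ is immediate. By (8), $G_K^\top=JG_KJ$. Hence the antilinear map $w\mapsto J\overline{G_Kw}$ is self-adjoint over the reals, and its square is $G_K^*G_K$. Multiplication by $i$ reverses the signs of its eigenvalues. So $1/\varsigma$ is a singular value exactly when some $z=G_Kw\neq0$ satisfies $w=\varsigma J\bar z$.

Solving (5) with this $w$ gives
$$z_n=\frac{(-i\omega-a_n)b_nu+\varsigma c_n\bar u}{a_n^2+\nu^2},\qquad y=P_\varsigma u+r_\varsigma\bar u.\tag{14}$$
With $y=u/K$, a nonzero solution exists exactly when $r_\varsigma-|1/K-P_\varsigma|=0$. This expression is negative at $\varsigma=0$ and, for large $|\omega|$, strictly increasing in $\varsigma$. ∎

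### 4.2 The optimal controller

Let $\Sigma=\{\operatorname{Re}s>-\eta(1+|\operatorname{Im}s|)\}$, with $\eta>0$ small, and let $\lambda=\sqrt{1+\omega^2}$.

Call a function $g$ *tame* if it is real on $[0,\infty)$, is analytic near a closed sector around $[0,\infty)$, and differs in this sector by $O(e^{-c|x|^{1/4}})$ from a function analytic at infinity.

**Proposition 6 (Optimal controller).** *Let $\sigma_*<\sigma_0$. There are a real meromorphic function $K_*$ on $\Sigma$ and $w_*\in L^2(\mathbb R;L^2)$ with the following properties.*

*(a) $G_*=G_{K_*}$ is bounded and analytic on $\Sigma$, and $\|G_*(i\omega)\|=1/\sigma_*$ for all $\omega$.*

*(b) $|K_*(i\omega)|r_{\sigma_*}-1$ is negligible. Also, $K_*=QK_1$, where $Q$ is real rational with $Q(\infty)=1$, and $K_1$ is analytic with $|K_1|\asymp|1+s|^{3/2}$ for $\operatorname{Re}s\ge0$. For $\xi^2=\omega^2+q^2-\sigma_*^2$,*
$$|K_1(i\omega)|^2=g_1(\omega^2)\big[\lambda^3g_2(\omega^2)-2q\xi^2/\sigma_*^2\big],\tag{15}$$
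*where $g_1>0$ and $g_2$ are tame and have positive limits at infinity.*

*(c) Every stabilizing $K$ satisfies $\sigma_*\|G_Kw_*\|_2\ge\|w_*\|_2$. The function $\hat w_*$ is analytic near the imaginary axis, and $\|\hat w_*(i\omega)\|\asymp1/|\omega|$ for large $|\omega|$.*

See Appendix B for the proof.

We will perturb $K_*$ as follows. Let $K=K_*\Theta$ be real, proper, and rational, where $\Theta$ is analytic and $|\Theta|\le2$ for $\operatorname{Re}s\ge0$. With $H_*=H_{K_*}$,
$$H_K=\frac{H_*}{1-H_*K_*(\Theta-1)}.$$
The function $H_*K_*=DH_*-1$ is analytic and negligible in the right half-plane. If $|H_*K_*(\Theta-1)|\le\frac12$ on the imaginary axis, the maximum principle shows that $K$ is stabilizing. By (8) and (9), we then have
$$\|G_K(i\omega)-G_*(i\omega)\|\le C|\Theta(i\omega)-1|.\tag{16}$$

**Lemma 7 (Rational approximation).** *Let $\Lambda$ be large.*

*(a) For a tame $g$, there is a real rational $\tilde g$ of degree $O(\Lambda\log\Lambda)$ with $|\tilde g-g|+|\tilde g'-g'|\le e^{-\Lambda}$ on $[0,\infty)$.*

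*(b) Let $\delta=\Lambda^Ce^{-\Lambda}$, with a suitable absolute $C$. There are $m=\Lambda^2/(2\pi^2)+O(\Lambda\log\Lambda)$ positive numbers $\zeta_j$, one of them equal to $1/\delta$, such that*
$$U(\lambda):=\prod_{j=1}^m\Big(\frac{\lambda-\zeta_j}{\lambda+\zeta_j}\Big)^2\le\delta\lambda,\qquad\lambda\ge1.$$

See Appendix C for the proof.

### 4.3 The sharp order

**Theorem 8 (Least order).** *Let $\sigma_*<\sigma_0$, which holds for all $q\ge0.1$. Put $\sigma=\sigma_*-\varepsilon$ and $L=\log(1/\varepsilon)$. As $\varepsilon\to0$, the least order of an LTI controller that stabilizes $\mathcal G_\sigma$ is*
$$\frac{L^2}{2\pi^2}+O(L\log L).$$
*A strictly proper controller of such an order stabilizes $\mathcal F_\sigma$ exponentially. In contrast, (6) requires $N\ge c\varepsilon^{-3/2}$.*

**Proof.** *Lower bound.* Let $K$ have order $n$ and stabilize $\mathcal G_\sigma$. Its gain is at most $1/\sigma$. Otherwise, some forcing on a finite interval is amplified by more than $1/\sigma$, and by linearity the block construction of Theorem 4(ii) applies to that forcing.

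Put $d(\omega)=1-\sigma^2\|G_K(i\omega)\|^2\ge0$. Proposition 6(c) gives
$$\int_{\omega_0}^\infty\frac{d(\omega)}{\omega^2}d\omega\le C\big(\|w_*\|_2^2-\sigma^2\|G_Kw_*\|_2^2\big)\le C\varepsilon.\tag{17}$$
Lemma 5 gives $r_\sigma|K|\le1+\text{negligible}$. Where $d<1/2$, its equality case with $\varsigma=1/\|G_K(i\omega)\|$ gives $1/|K|\le(1+Cd)r_\sigma+\text{negligible}$. Thus, at all large frequencies,
$$\big|1-r_\sigma^2|K|^2\big|\le Cd+\text{negligible},$$
with constants independent of $K$.

The function $S=q+\sigma^2|K(i\omega)|^2/(2\xi^2)$ is even and rational in $\xi=\sqrt{\omega^2+q^2-\sigma^2}$, of degree at most $2n+2$. Let $\Delta=(\xi-S)/(\xi+S)$. By (13), $|\Delta|\le Cd+\text{negligible}$.

Since $\Delta(-\xi)=1/\Delta(\xi)$, the modulus $|\Delta|$ is a product of at most $2n+3$ factors
$$\Big|\frac{\xi-\zeta}{\xi+\zeta}\Big|\ge e^{-\Phi(\log\xi-\log|\zeta|)},\qquad\Phi(t)=\log\coth\frac{|t|}2,\qquad\int_{\mathbb R}\Phi=\frac{\pi^2}2.$$
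Set $t=\log\xi$. For integers $3\log L\le j\le L$, (17) gives $\int_j^{j+1}|\Delta|dt\le C\varepsilon e^j$. By Jensen's inequality,
$$(2n+3)\frac{\pi^2}2\ge\sum_j\int_j^{j+1}\log\frac1{|\Delta|}dt\ge\sum_j(L-j-C)=\frac{L^2}2-O(L\log L).$$

*Upper bound.* In the notation of Lemma 7, put $\tilde\lambda=\lambda(1-U)/(1+U)$. This function is even in $\lambda$, and it is rational in $\omega^2$ of degree at most $m$. We have $0\le1-\tilde\lambda/\lambda\le2\delta\lambda$. The node $1/\delta$ also gives $\tilde\lambda\ge2\delta\lambda^2/(1+\delta\lambda)^2$.

Approximate (15) by
$$F=\tilde g_1\big[\lambda^2\tilde\lambda\,\tilde g_2-2q\xi^2/\sigma_*^2\big].$$
The ratio $F/|K_1|^2$ is $1+O(\delta\lambda)$ for $\delta\lambda\le c$, and at least $c'/(\delta\lambda)$ otherwise. It is everywhere at most $1+C\delta$, because $\tilde\lambda\le\lambda$ and $g_2>0$ at large frequencies. Hence $F>0$, and $\ell=\frac12\log(F/|K_1|^2)$ satisfies
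$$\ell\le C\delta,\qquad|\ell|\le C\log(1+\delta\lambda),\qquad|\ell'(\omega)|\le\Lambda^C\ \text{ for }|\omega|\le2\Lambda^3.$$

Let $\tilde K_1$ be the stable minimum-phase spectral factor of $F$ with the sign of $K_1$. It is $O(s)$ at infinity. Then
$$K=\frac{Q\tilde K_1}{(1+\delta s)^2}$$
is strictly proper and has order at most $m+O(\Lambda\log\Lambda)$.

The function $\tilde K_1/K_1$ is outer, so its phase is
$$\frac{2\omega}\pi\int_0^\infty\frac{\ell(\omega')-\ell(\omega)}{\omega'^2-\omega^2}d\omega'.$$
For $0\le\omega\le\Lambda^3$, this is $O(\delta\Lambda^C)$: use the bound on $\ell'$ where $|\omega'-\omega|\le\delta$, and the bound on $|\ell|$ elsewhere. Therefore $\Theta=K/K_*$ satisfies $|\Theta|\le1+C\delta$ in the right half-plane, and $|\Theta(i\omega)-1|\le\delta\Lambda^C$ for $|\omega|\le\Lambda^3$.

It follows that $K$ is stabilizing and, by (16), $\|G_K(i\omega)\|\le1/\sigma_*+\delta\Lambda^C$ on that range. For $|\omega|\ge\Lambda^3$, Proposition 6(b) gives $|1/K-P_\varsigma|\ge(1-C\delta)r_{\sigma_*}$. Lemma 5 then yields $\|G_K(i\omega)\|\le1/\sigma_*+C\delta$. Take $\Lambda=L+C\log L$ with $C$ large, and apply Lemma 3.

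*The order required by (6).* Let $K$ be the controller (7). By (F1), both (17) and the lower bound apply, so $N\to\infty$ as $\varepsilon\to0$.

The tail of $\sum b_nc_n/(s-a_n)$ is alternating. Hence the $N$-mode transfer function differs from $1/D$ by $O(N^{-2})$ on the imaginary axis. Since $\gamma\ge2/(\pi N)$, (F2) gives $|1/K-1/D|\ge c/N$. Lemma 5 with $\varsigma=2\sigma_*$ shows that $d\ge3/4$ for $\omega\ge CN^{2/3}$. By (17), $\varepsilon\ge cN^{-2/3}$. ∎

## 5 Nonlinear feedback beyond the threshold

The destabilizing operator in Theorem 4 uses the past size of the state. A memoryless nonlinearity must instead obey $\|w(t)\|\le\sigma\|z(t)\|$ at every instant. We show that this makes the worst-case forcing partly predictable, and that a controller can use the prediction.

### 5.1 Prediction of the worst-case forcing

Assume $\sigma_*<\sigma_0$. Add an input $v=(v_1,v_2)^\top$ to a linear controller and define a measured signal $Y$ by
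$$u=K\Big(y+\frac{v_2}{(1+s)^2}\Big)+v_1,\qquad Y=\Big(y,\frac u{(1+s)^2}\Big)^\top.\tag{18}$$
With $h_K=H_K(1,K/(1+s)^2)^\top$ and $T_K=kh_K^\top$,
$$z=G_Kw+T_Kv,\qquad Y=(JT_K)^\top w+\big(1,D/(1+s)^2\big)^\top h_K^\top v.\tag{19}$$
For $K=K_*$, all these transfer functions are bounded by (9). Define
$$Y_w=(JT_{K_*})^\top w,\qquad\Psi_w=T_{K_*}^*G_*w,\qquad I(w)=\frac1{2\pi}\int|\omega|^{1/2}\|\hat w(i\omega)\|^2d\omega.$$

If $(Jk)^\top w=0$, then $z=G_*(i\omega)w\in J\mathcal D$, so $\|w\|\ge\|Az\|\ge\sigma_0\|z\|$. Hence $1/\sigma_*$ is a simple singular value of $G_*(i\omega)$, and all the others are at most $1/\sigma_0$. Let $\Pi(\omega)$ be the orthogonal projection onto its right singular vector.

Let $\mathcal M_\delta$ be the set of real $w$ such that
$$\hat w\in C_c^\infty,\quad\Pi\hat w=\hat w,\quad\|w\|_2=1,\quad\int\big|\,\|w(t)\|^2-\sigma_*^2\|G_*w(t)\|^2\big|\,dt\le\delta.$$
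A *predictor* is an operator $\mathcal NY=F(x_1,\dots,x_n)$, where $x_i=(1+s)^{-i}Y$ and $F:\mathbb R^{2n}\to\mathbb R^2$ is Lipschitz and positively homogeneous of degree one.

**Proposition 9 (Predictability).** *For every $I_0>0$, there are a predictor $\mathcal N$ and $\delta>0$ such that*
$$\int\Psi_w^\top\mathcal NY_w\,dt+I(w)\ge I_0\qquad\text{for all }w\in\mathcal M_\delta.$$

See Appendix D for the proof.

### 5.2 Stabilization above the threshold

Let $\sigma_{\rm m}$ be the supremum of those $\sigma$ for which some controller stabilizes $\mathcal F_\sigma$.

**Theorem 10 (Memoryless nonlinearities).** *For every $q>0$, we have $\sigma_*\le\sigma_{\rm m}\le\sigma_0$, and $\sigma_{\rm m}=\sigma_*$ if and only if $\sigma_*=\sigma_0$.*

*If $\sigma_*<\sigma_0$, in particular if $q\ge0.1$, a finite-dimensional, time-invariant, globally Lipschitz controller stabilizes $\mathcal F_{\sigma_1}$ exponentially for some $\sigma_1>\sigma_*$.*

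**Proof.** Theorem 4 gives $\sigma_*\le\sigma_{\rm m}$. Let $\varphi$ minimize (3), and take $f(z)=-\langle z,J\varphi\rangle AJ\varphi$, which lies in $\mathcal F_{\sigma_0}$. If $z$ is a closed-loop solution, so is $z+J\varphi$, with the same $u$ and $y$. They cannot both be square-integrable, so $\sigma_{\rm m}\le\sigma_0$.

It remains to prove the last statement. Write $\sigma=\sigma_*$.

*Step 1: the linear part.* Let $K$ be the controller constructed in Theorem 8 for $\sigma-\varepsilon$, and set
$$K_\varepsilon=\frac K{1+\varepsilon\Gamma},\qquad\Gamma(s)=\sum_{1\le2^j\le1/\varepsilon}\frac{2^js}{s+4^j}.$$
We have $\operatorname{Re}\Gamma\ge0$ in the right half-plane. For $|\omega|\ge1$,
$$\operatorname{Re}\Gamma\asymp|\Gamma|\asymp\iota_\varepsilon(\omega):=\min\{|\omega|^{1/2},1/\varepsilon\}.$$
On bounded frequency ranges, $K_\varepsilon/K_*=1+O(\varepsilon)$. So $K_\varepsilon$ is stabilizing for small $\varepsilon$. The transfer functions in (19) are uniformly bounded and converge locally uniformly to those of $K_*$.

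For large $|\omega|$ and $\varsigma=\sigma-\varepsilon$, Lemma 5 gives
$$|1/K_\varepsilon-P_\varsigma|=\big|(1+\varepsilon\Gamma)(1/K-P_\varsigma)+\varepsilon\Gamma P_\varsigma\big|\ge(1+c\varepsilon\iota_\varepsilon)r_\varsigma.$$
Apply Lemma 5 again, and use (16) at the remaining frequencies. We obtain a constant $C_1$ such that
$$\sigma^2\|G_{K_\varepsilon}(i\omega)\|^2\le1+C_1\varepsilon-\varepsilon\iota_\varepsilon(\omega)/C_1\quad\text{for all }\omega.\tag{20}$$

*Step 2: the nonlinear part.* Take $\mathcal N$ and $\delta$ from Proposition 9 with $I_0=C_1^2+1$. Our controller is (18) with
$$K=K_\varepsilon,\qquad v=-\frac{\varepsilon}{2\sigma^2C_1}\mathcal NY.$$
For small $\varepsilon$, the loop through $v$ is a contraction in $L^2$. Hence the closed loop has finite incremental gains from $w$ and from the initial state.

We claim that, for some small $\varepsilon$, the zero-state response satisfies
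$$\big\|\big(\|w(\cdot)\|-\sigma\|z(\cdot)\|\big)_+\big\|_2\ge\varepsilon^2\|w\|_2\quad\text{for all square-integrable }w.\tag{21}$$
Otherwise, by homogeneity, there are unit signals $w$ violating (21) as $\varepsilon\to0$. They satisfy $\sigma\|z\|_2\ge1-\varepsilon^2$. Expanding $\|z\|_2^2$ by (19) and using (20) gives
$$\int\big(T_{K_\varepsilon}^*G_{K_\varepsilon}w\big)^\top\mathcal NY\,dt+\frac1{2\pi}\int\iota_\varepsilon\|\hat w\|^2d\omega\le C_1^2+O(\varepsilon).\tag{22}$$
The first integral is bounded, so the second is too. Thus no energy escapes to infinite frequencies. Consequently, the differences
$$z-G_*w,\qquad Y-Y_w,\qquad T_{K_\varepsilon}^*G_{K_\varepsilon}w-\Psi_w$$
tend to zero in $L^2$.

In particular, $\sigma\|G_*w\|_2\to1$, and the gap between the singular values gives $\|w-\Pi w\|_2\to0$. The function $\|w(t)\|^2-\sigma^2\|z(t)\|^2$ tends to zero in $L^1$, because both its integral and its positive part do.

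Restrict $\Pi\hat w$ to $|\omega|\le\varepsilon^{-2}$, approximate it by a smooth function in the range of $\Pi$, and normalize. This gives $w'\in\mathcal M_\delta$ with $\|w'-w\|_2\to0$. By (22),
$$\int\Psi_{w'}^\top\mathcal NY_{w'}dt+I(w')\le C_1^2+o(1),$$
which contradicts Proposition 9. This proves (21).

*Step 3: stability.* Fix this $\varepsilon$. Take a solution with $f\in\mathcal F_{\sigma_1}$ and full initial state $\mathbf x(0)$, and set its forcing $w$ to zero after time $t$. Let $z$ and $z^0$ be the responses to the truncated $w$ from $\mathbf x(0)$ and from zero.

Then $\|w\|\le\sigma_1\|z\|$ at all times, $\|z^0\|_2\le C\|w\|_2$, and $\|z-z^0\|_2\le C|\mathbf x(0)|$. By (21),
$$\varepsilon^2\|w\|_2\le C(\sigma_1-\sigma)\|w\|_2+C|\mathbf x(0)|.$$
For $\sigma_1>\sigma$ close to $\sigma$, this bounds $\|w\|_2$ by $C|\mathbf x(0)|$, uniformly in $t$. Exponential stability follows as in Lemma 3. ∎

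## 6 Numerical example

For $q=0.1$, the largest constant reported in [1] is $0.382$, obtained with $N=6$. Appendix A shows that $0.518<\sigma_0<0.519$. Together with our theorems, this gives
$$0.38<\sigma_*<\sigma_{\rm m}<0.519.$$

## 7 Conclusion

For nonlinearities with memory, we have found the exact Lipschitz threshold for every $q>0$. For $q\ge0.1$, we have also found the sharp growth of the order of linear controllers near it, and shown that nonlinear feedback passes it when the nonlinearity is memoryless. The last result rests on a compactness argument and does not estimate the gain. The exact value of $\sigma_{\rm m}$ in $(\sigma_*,\sigma_0]$ remains open.

## Appendix A. Proof of Proposition 2

*The case $q\ge1/2$.* For $\varphi\in\mathcal D$,
$$\varphi(x)=q^{-1/2}\int_x^\pi\sin\big(\sqrt q(x'-x)\big)A\varphi(x')dx'.$$
The kernel has Hilbert–Schmidt norm at most $\pi/(2\sqrt q)$, so $\sigma_0\ge\sqrt2/\pi>0.45$.

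Let $v$ be the normalization of $1+\cos x$. Then $\langle v,Av\rangle=q-\frac13$, $\|Av\|^2=(q-\frac13)^2+\frac29$, and $\langle v,Jv\rangle=\frac13$. For $\sigma=0.45$ and $\kappa=q-\frac13+\frac\sigma3$, (2) gives
$$2\kappa E^+_\sigma(e^{-\kappa t}v)\le\tfrac29-\tfrac{10}9\sigma^2<0.$$
Hence $\sigma_*<0.45$.

*The case $0.1\le q<1/2$.* The same $v$ shows that $q^2<\sigma_0^2\le q^2+(1-2q)/3<(1-q)^2$. The Euler equation for (3) says that $(a_n^2-\sigma_0^2)\langle\varphi,\varphi_n\rangle/b_n$ does not depend on $n$. So, up to scaling, the minimizer is
$$\varphi=1-\sum_{n\ge1}(-1)^n\tau_n\cos nx,\qquad\tau_n=\frac{2(\sigma_0^2-q^2)}{a_n^2-\sigma_0^2}>0,\qquad\sum\tau_n=1.$$
The sum is increasing in $\sigma_0$. For $q=0.1$, it is below $0.9995$ at $0.518$ and above $1.004$ at $0.519$. Thus $0.518<\sigma_0<0.519$ at $q=0.1$.

Put $d_n=n^2-q-(-1)^n\sigma_0$. Since $\sigma_0$ is 1-Lipschitz in $q$, throughout our range
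$$d_0\le-0.618,\qquad d_1\le1.419,\qquad d_2\le3.382.$$
For $n\ge2$, we have $\tau_n\le\frac8{15}/((n^2-\frac12)^2-\frac13)$. Hence $\tau_2<0.05$, $0.9<\tau_1\le1-\tau_2$, and $\sum_{n\ge3}\tau_n^2d_n<0.001$.

Take $\chi=\cos x+\cos2x$ and $p=e^{-\epsilon t}\varphi-\frac18e^{-\kappa t}\chi$, where $\kappa=\|A\chi\|/\|\chi\|$. The function $\varphi$ lies in the kernel of the form $\|A\cdot\|^2-\sigma_0^2\|\cdot\|^2$ on $\mathcal D$, and $\frac2\pi\|\chi\|\|A\chi\|<5.67$. By (2),
$$\frac2\pi\lim_{\epsilon\to0}E^+_{\sigma_0}(p)\le\frac{5.67}{64}-1.236+1.419\big(\tfrac78-\tau_2\big)^2+3.382\big(\tfrac18+\tau_2\big)^2+0.001.$$
The right side is convex in $\tau_2$ and below $-0.006$ at both $0$ and $0.05$. So $\sigma_*<\sigma_0$. ∎

## Appendix B. Proof of Proposition 6

Write $\sigma=\sigma_*$ and $\Sigma'=\Sigma\cap(-\Sigma)$, decreasing $\eta$ when needed. Let $M$ be the positive self-adjoint operator with domain $\mathcal D$ such that
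$$\|M\varphi\|^2=\|A\varphi\|^2-\sigma^2\|\varphi\|^2.$$
Its inverse is compact, and $AM^{-1}$ is bounded.

*Step 1: the extremal trajectory.* By Lemma 1, there is $p\ne0$ with $E_\sigma^\theta(p)=0$. Minimizing (2) with $v$ fixed gives $p=e^{-Mt}v$. Define
$$z_*(t)=\begin{cases}\theta Jp(-t),&t<0,\\-\sigma^{-1}(\dot p+Ap)(t),&t>0,\end{cases}\qquad w_*(t)=\theta\sigma Jz_*(-t).$$
For $t<0$, this pair solves (4) with $u=y=0$. The Euler equation for $p$ is equivalent to
$$\int_{\mathbb R}\big(\langle z_*,\dot\phi+A\phi\rangle+\langle w_*,\phi\rangle\big)dt=0,\qquad\phi\in H^1(\mathbb R;L^2)\cap L^2(\mathbb R;\mathcal D).\tag{23}$$
The transform
$$\hat z_*=\sigma^{-1}(M-A)(s+M)^{-1}v+\theta J(M-s)^{-1}v$$
is bounded and analytic on $\Sigma'$.

Testing (23) with multiples of $\varphi_n/b_n-\varphi_0/b_0$ shows that the modal equations (5) hold with a single $u\in H^{-1}(\mathbb R)$. The series for $y$ then converges in $H^{-1}$. Both $u$ and $y$ vanish for $t<0$. So $\hat u/(1+s)$ and $\hat y/(1+s)$ belong to the Hardy space $\mathcal H^2$, and they are analytic with polynomial growth on $\Sigma$.

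As in (14), for large $s\in\Sigma'$ and large real $\omega$,
$$\hat y(s)=P_\sigma\hat u(s)+\theta r_\sigma\hat u(-s),\qquad\|\hat z_*(i\omega)\|^2\asymp|\omega|^{-3/2}|\hat u(i\omega)|^2.\tag{24}$$

*Step 2: behaviour at infinity.* Define $\tilde r$ like $r_\sigma$, but with $\nu^2$ replaced by $\nu^2+Ce^{-\lambda}$, where $C$ makes this positive for real $\omega$. Then $\tilde r$ is even, analytic, and zero-free on $\Sigma'$, and $\tilde r-r_\sigma$ is negligible.

Let $\Upsilon$ be the real outer function with $|\Upsilon(i\omega)|^2=\tilde r$. The identity $\Upsilon(s)\Upsilon(-s)=\tilde r$ extends it to $\Sigma$, with $|\Upsilon|\asymp|1+s|^{-3/4}$.

Put $\alpha=\Upsilon\hat u$ and $\beta=\hat y/\Upsilon$. By (24), $e(s)=\beta(s)-\theta\alpha(-s)$ is negligible on $\Sigma'$. The functions $\alpha,\beta$ are in the Smirnov class and have square-integrable boundary values, so they belong to $\mathcal H^2$. Therefore
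$$\beta(s)=\frac1{2\pi}\int\frac{e(i\omega)}{s-i\omega}d\omega,\qquad-\theta\alpha(s)=\frac1{2\pi}\int\frac{e(-i\omega)}{s-i\omega}d\omega.$$
Moving the contour to the left shows that both functions equal $e_0/s+O(s^{-2})$ on $\Sigma$, where $e_0=\frac1{2\pi}\int e(i\omega)d\omega$.

We can choose $p$ and $\theta$ so that $e_0\ne0$. Indeed, $e_0=0$ implies $z_*,w_*\in H^1(\mathbb R;L^2)$. By (2), $\|p\|_{\mathcal W}\le C(\|\dot p+Ap\|_2+\|p\|_2)$. Applying this to difference quotients gives $\dot p\in\mathcal W$. Differentiating (23) then shows that $\dot p$ is a null vector of $E^{-\theta}_\sigma$.

If $e_0=0$ for every null vector, all derivatives of $p$ lie in a finite-dimensional space. Then $v$ is a finite sum of eigenvectors of $M$, and $\hat z_*$ is rational. But $z_*\in H^j(\mathbb R;L^2)$ for all $j$, so $z_*=0$, a contradiction.

With $e_0\ne0$, (24) gives $\|\hat w_*(i\omega)\|\asymp1/|\omega|$.

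*Step 3: the controller.* Set
$$K_*=\hat u/\hat y=\Upsilon^{-2}\alpha/\beta.$$
Since $\alpha/\beta\to-\theta$ at infinity, $K_*$ has finitely many zeros and poles in $\operatorname{Re}s\ge0$. Let $Q$ have these zeros and poles, with any others at $-1$, and $Q(\infty)=1$. Put $K_1=K_*/Q$.

Because $e$ is negligible, so is $K_*(s)K_*(-s)\tilde r^2-1$. Define, as functions of $\omega^2$,
$$g_1=K_1(s)K_1(-s)\tilde r^2,\qquad g_2=\big(\tilde r^{-2}+2q\xi^2/\sigma^2\big)/\lambda^3.$$
Up to negligible terms, $g_1=1/(Q(s)Q(-s))$ and, by (13), $g_2=2\sigma^{-2}(\xi/\lambda)^3$. Both expressions are analytic in $\omega^2$ at infinity. This proves (b).

*Step 4: optimality.* Let $K$ be stabilizing. Then $z=G_Kw_*$ equals $z_*$ for $t<0$, since the controller stays at rest there. Identity (11) and $E^\theta_\sigma(p)=0$ give
$$\int_0^\infty\langle z,z_*\rangle dt=\int_0^\infty\|z_*\|^2dt.$$
So $G_Kw_*-z_*$ is orthogonal to $z_*$. Since $\|w_*\|_2=\sigma\|z_*\|_2$, this proves (c).

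By Theorem 4 and (F1), there are stabilizing $K_j$ with $\|G_{K_j}\|_\infty\to1/\sigma$. The orthogonality gives $G_{K_j}w_*\to z_*$ in $L^2$.

Solving (4) from $x=0$ yields $\hat z_*=\mathcal V\hat w_*+\hat yk$ and $(Jk)^\top\hat w_*=D\hat y-\hat u$. The last function is not identically zero, as $K_*\ne D$. Hence $\hat z_*=G_*\hat w_*$, and a subsequence of $H_{K_j}$ tends to $H_*$ almost everywhere on the imaginary axis.

Thus $G_{K_j}\to G_*$ boundedly almost everywhere. The limit is the boundary value of a bounded analytic function of norm at most $1/\sigma$. By the Luzin–Privalov uniqueness theorem, this function is $G_*$. Formulas (8) and (9) give boundedness on $\Sigma$. Finally, $\|\hat w_*(i\omega)\|=\sigma\|\hat z_*(i\omega)\|$ gives the equality in (a). ∎

## Appendix C. Proof of Lemma 7

(a) Let $h$ be the function analytic at infinity in the definition of tameness, say for $|x|\ge R$. Let $g_c$ be the Cauchy integral of $g-h$ over the two boundary rays of the sector, restricted to $|\zeta|\ge R$.

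By Cauchy's formula, for $|x|>R$ in the sector, $g-g_c$ equals $h$ plus an integral over a fixed arc. So $g-g_c$ is an analytic function of $1/(1+x)$ near $[0,1]$. A polynomial of degree $O(\Lambda)$ in this variable approximates it as required.

In $g_c$, the part $|\zeta|>\Lambda^5$ contributes $o(e^{-\Lambda})$. Cut the rest into $O(\log\Lambda)$ segments, each no longer than half its distance from $[0,\infty)$. On a segment with centre $\zeta_0$, expand $1/(\zeta-x)$ in powers of $(\zeta-\zeta_0)/(x-\zeta_0)$ and keep $O(\Lambda)$ terms. These series and their derivatives converge geometrically. Taking the real part completes the construction.

(b) Put the density $(\Lambda-\tau)/\pi^2$ on $[-\log\Lambda,\Lambda]$. Split this interval into cells of mass one, with the last possibly lighter. Let $\log\zeta_j$ be their endpoints. Their number is $\Lambda^2/(2\pi^2)+O(\Lambda\log\Lambda)$.

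Let $t=\log\lambda\in[0,\Lambda]$. On each cell not containing $t$, bound $\Phi(t-\tau)$ by its value at the endpoint nearest to $t$. The cell containing $t$ contributes at most
$$\Phi(1/\Lambda)+\Lambda\int_{|\tau|<1/\Lambda}\Phi=O(\log\Lambda).$$
Since $\Phi$ is even and decays like $e^{-|t|}$,
$$\tfrac12\log\frac1U=\sum_j\Phi(t-\log\zeta_j)\ge\int_{\mathbb R}\Phi(t-\tau)\frac{\Lambda-\tau}{\pi^2}d\tau-O(\log\Lambda)=\frac{\Lambda-t}2-O(\log\Lambda).$$
For $t>\Lambda$, the claim follows from $U\le1$. Adding the node $1/\delta$ only decreases $U$. ∎

## Appendix D. Proof of Proposition 9

Write $\sigma=\sigma_*$, $G=G_*$, and $z=Gw$. The symbols of $Y_w$ and $\Psi_w$ never vanish on the range of $\Pi(\omega)$. Indeed, $h_{K_*}\ne0$, the functional $(Jk)^\top$ is nonzero on that range, and $w\mapsto J\overline{Gw}$ preserves it.

*Step 1: separation.* Put $x^n=(x_1,\dots,x_n)$. Enumerate as $\mathcal N_1,\mathcal N_2,\dots$ the predictors
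$$F=|x^l|\,\mathsf p\big(x^n/|x^n|\big),\qquad l\le n,$$
where $\mathsf p$ is a monomial times a coordinate vector of $\mathbb R^2$. Let $j_i(w)=\int\Psi_w^\top\mathcal N_iY_w\,dt$.

Suppose that, for some $m$, the convex hull of the vectors $(j_1,\dots,j_m,I)(w)$ with $w\in\mathcal M_{1/m}$ misses the set $\{|j_i|<1/m,\ I<I_0\}$. Separation gives $(\ell,\ell_0)\ne0$ with $\ell_0\ge0$ and
$$\sum\ell_ij_i+\ell_0I\ge|\ell|_1/m+\ell_0I_0\quad\text{on }\mathcal M_{1/m}.$$
If $\ell_0>0$, divide by it. If $\ell_0=0$, multiply $\ell$ by a large number. In either case, a multiple of $\sum\ell_i\mathcal N_i$ proves the proposition.

We may therefore assume that, for every $m$, there is a finitely-valued random $w\in\mathcal M_{1/m}$ with $\mathbb EI(w)<I_0$ and $|\mathbb Ej_i(w)|<1/m$ for $i\le m$. We derive a contradiction.

*Step 2: a stationary limit.* Define the stored energy
$$V(t)=\int_{-\infty}^t\big(\|w\|^2-\sigma^2\|z\|^2\big)dt'.$$
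It decays rapidly at both ends, and $\int|\dot V|\le1/m$.

Let $z^t$ be the response to $w$ switched off at time $t$. Causality and $\sigma\|G\|_\infty=1$ give $V(t)\ge\sigma^2\|z^t\|^2_{(t,\infty)}$. For $\phi\in\mathcal D$, the derivative of $\langle z^t,\phi\rangle$ after time $t$ is $\langle z^t,A\phi\rangle$. Hence
$$\langle z(t),\phi\rangle^2\le C_\phi V(t).\tag{25}$$
In particular, the real-analytic function $V$ is positive almost everywhere. Since $\sigma^2G^*Gw=w$ and $G'=dG/ds$ is bounded on the imaginary axis,
$$\int V\,dt=-\int t\dot V\,dt=-\sigma^2\int\langle G'w,z\rangle dt\le C.$$

Let $\chi$ be a smooth even frequency cutoff equal to one on $[-\Omega,\Omega]$. Then $\mathbb E\|w-\chi w\|_2^2\le I_0\Omega^{-1/2}$. As $\mathcal D$ is dense, there are finitely many $\phi_i\in\mathcal D$ such that the functionals $\phi_i^\top G\Pi$ have no common zero on the support of $\chi$. Therefore
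$$\chi w=\sum_i\kappa_i*\langle z,\phi_i\rangle,\tag{26}$$
with $L^2$-valued Schwartz kernels $\kappa_i$ independent of $w$. By (25) and (26), $v_m=\mathbb E\int V$ is also bounded away from zero.

Choose $(w,t)$ with density $V(t)/v_m$, and put $W_m=w(t+\cdot)/\sqrt{V(t)}$. For a positively homogeneous functional $\mathsf F$ of degree two,
$$\mathbb E\mathsf F(W_m)=v_m^{-1}\,\mathbb E\int\mathsf F(w(t+\cdot))dt.\tag{27}$$
Also,
$$\mathbb E\big|V(t+r)/V(t)-1\big|\le|r|/(mv_m).\tag{28}$$

Work in the space $L^2(\mathbb R,e^{-|r|}dr;L^2)$. Clip the functions $\langle z(t+r),\phi_i\rangle/\sqrt{V(t)}$ at $\pm C_{\phi_i}^{1/2}$. By (25) and (28), this changes them by $o(1)$ in mean square. Convolution with $\kappa_i$ maps uniformly bounded functions into a compact set.

Thus $W_m$ is within root-mean-square distance $C\Omega^{-1/4}+o(1)$ of a compact set depending only on $\Omega$. A subsequence converges in law, together with second moments, to a process $W\not\equiv0$. It is stationary by (28).

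Every bounded smooth Fourier multiplier passes to this limit. To see this, multiply its symbol by $\chi$ and truncate the resulting kernel. By (27) and $\mathbb EI<I_0$, the mean-square error is uniformly small.

From now on, $z,Y,\Psi$ denote the signals obtained from $W$. By (27),
$$\Pi W=W,\qquad\|W(t)\|=\sigma\|z(t)\|\ \text{ a.e.},\qquad\mathbb E\,\Psi(0)^\top\mathcal N_iY(0)=0\ \text{ for all }i.\tag{29}$$

*Step 3: orthogonality to the past.* Let $\varpi^2$ be the time average of $|Y|^2$ over the past. It exists and is shift-invariant by the ergodic theorem. Replace $W$ by $W/\varpi$, and weight the probability by $\varpi^2/\mathbb E\varpi^2$. This preserves stationarity and (29), and makes $\varpi=1$.

Let $\mathcal Y$ be the $\sigma$-field generated by $Y(t)$, $t\le0$. The values $x_i(0)$ determine this past, by completeness of the Laguerre functions. Since $\varpi=1$ fixes the scale, the directions $x^n(0)/|x^n(0)|$ generate $\mathcal Y$. Polynomial approximation and (29) give $|x^l(0)|\,\mathbb E[\Psi(0)\mid\mathcal Y]=0$ for all $l$. Hence
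$$\mathbb E[\Psi(0)\mid\mathcal Y]=0.\tag{30}$$

This has the following consequence.

> (∗) Suppose the symbol of a multiplier vanishes on the range of $\Pi$ only at isolated frequencies. Then the event $\mathcal E$ that it annihilates $W$ has probability zero.

Indeed, $W$ can be recovered from the whole path of $Y$, and $\mathcal E$ is shift-invariant. Approximating $\mathcal E$ by finite-window events and shifting them to the past shows that $\mathcal E\in\mathcal Y$ up to a null set.

The process $W1_{\mathcal E}$ has a discrete spectrum. Its Fourier coefficients are determined by time averages of the past of $Y$, so $\Psi(0)1_{\mathcal E}$ is $\mathcal Y$-measurable. By (30), it is zero. Then $W1_{\mathcal E}=0$, and $\varpi=1$ proves (∗).

*Step 4: the eigenvectors of $M$.* We show that the eigenvalues $m_1<m_2<\cdots$ of $M$ are simple, and that each eigenvector $\psi$ satisfies $\psi^\top\hat z_*\not\equiv0$.

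Let $\tau=m_j^2+\sigma^2$. The Fourier coefficients $\psi^{(n)}$ satisfy $(a_n^2-\tau)\psi^{(n)}=\kappa b_n$ for some $\kappa$. If $\tau$ differs from every $a_n^2$, this determines $\psi$ up to scale. Otherwise $\kappa=0$, and $\psi$ is a multiple of $\varphi_n/b_n-\varphi_l/b_l$ with $a_l=-a_n$. This proves simplicity.

Formula (14), with $\varsigma=\theta\sigma$, and partial fractions give
$$(\tau+\nu^2)\psi^\top\hat z_*=\big(\vartheta-\kappa(i\omega)^{-1/2}(1+o(1))\big)\hat u+\theta\sigma\big(\psi(0)+\text{negligible}\big)\overline{\hat u},$$
where $\vartheta=-\sum a_nb_n\psi^{(n)}$ is real. If the left side vanished identically, the two coefficients would have equal moduli at large frequencies.

For $\kappa\ne0$, the squared modulus of the first differs from its limit by a term of exact order $\omega^{-1/2}$ or $\omega^{-1}$, which is not negligible. For $\kappa=0$ and $\psi=\varphi_n/b_n-\varphi_l/b_l$, we have $|\vartheta|=2\sqrt\tau>2\sigma\ge\sigma|\psi(0)|$. Both cases are impossible.

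Let $\psi_j$ be the normalized eigenvectors. The vector $\hat w_*=\theta\sigma J\overline{\hat z_*}$ spans the range of $\Pi$ away from isolated frequencies. By analyticity, (∗) therefore applies to each signal
$$U_j=(m_j+d/dt)\langle W,J\psi_j\rangle.$$

*Step 5: the past of $Y$ determines the past of $W$.* The signals $z,W$ solve (4) in the sense of distributions. The identities $W=\sigma^2G^*z$ and $G^*=J\bar GJ$ give the adjoint equation
$$-\frac d{dt}\langle W,\phi\rangle=\langle W,\phi''+q\phi\rangle+\sigma^2\langle z,\phi\rangle-\sigma^2\phi'(\pi)\Psi_1\tag{31}$$
for $\phi\in H^2$ with $\phi(0)=\phi'(0)=0$. Here $\Psi_1$ is the first component of $\Psi$.

Take a second copy of the process, conditionally independent given $\mathcal Y$, and let $\Delta W,\Delta z$ be the differences. For $t<0$, they solve (4) with $u=y=0$. By parabolic regularity, $\Delta z\in H^1_{\rm loc}(L^2)\cap L^2_{\rm loc}(J\mathcal D)$ there.

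Substitute $\Delta W=\Delta\dot z-A\Delta z$ and $\phi=J\psi_j$ into (31). This gives
$$\frac{d^2}{dt^2}\langle\Delta z,J\psi_j\rangle=m_j^2\langle\Delta z,J\psi_j\rangle.$$
Stationarity excludes exponential growth as $t\to-\infty$. Thus
$$\Delta z(t)=\sum_j\delta_je^{m_jt}J\psi_j,\qquad t<0.$$

Suppose that $j$ is the first index with $\delta_j\ne0$. Subtracting the pointwise equalities in (29) gives
$$2\big(\langle W,\Delta W\rangle-\sigma^2\langle z,\Delta z\rangle\big)+\|\Delta W\|^2-\sigma^2\|\Delta z\|^2=0.$$
Divide by $\delta_je^{m_jt}$ and let $t\to-\infty$. We find that
$$\langle W,J(m_j-A)\psi_j\rangle-\sigma^2\langle z,J\psi_j\rangle$$
tends to zero in the $L^2$ norm over unit intervals. By (31), this signal is $U_j$. By Poincaré recurrence, $U_j\equiv0$ almost surely on the event considered. By (∗), that event has probability zero.

So the two copies of $(W,z)$ agree almost surely for $t<0$. By (31) with $\phi=x^2$, so do the two copies of $\Psi_1$. Conditional independence and mean-square continuity show that $\Psi_1(0)$ is $\mathcal Y$-measurable, and (30) gives $\Psi_1\equiv0$.

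The symbol of $\Psi_1$ vanishes on the range of $\Pi$ only at the zeros of $H_*$, which are isolated. This contradicts (∗). ∎
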